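\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DV}{\Delta_V}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Bernstein theorems without growth conditions for spacelike entire self-shrinking graphs in the pseudo-Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a spacelike entire self-shrinking surface in $\R^{2+n}_n$ is a linear plane if its mean curvature vector vanishes at one point, in particular if it contains the origin. This proves a conjecture of Qiu and Sun in dimension two and every codimension, without its growth hypothesis. In all dimensions, we prove that a spacelike entire self-shrinking graph has finite Gaussian area, and that it is a linear subspace if and only if its Gaussian barycenter is not timelike. The main tool is a theorem of Lichnerowicz--Obata type that does not require the induced metric to be complete. We also prove a sharp entropy inequality on arbitrary spacelike entire graphs and determine its extremals.
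\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\R^{m+n}_n$ denote $\R^m\times\R^n$ with the scalar product
\[
\la (x,y),(x',y')\ra=x\cdot x'-y\cdot y'.
\]
A vector $a$ is timelike if $\la a,a\ra<0$. A \emph{spacelike entire graph} is a submanifold
\[
M^m=\{X=(x,u(x)) : x\in\R^m\},
\]
where $u:\R^m\to\R^n$ is smooth and the operator norm of $Du$ is less than $1$ at each point. No uniform bound is assumed, so the induced metric $g$ may be incomplete. We write $z=\la X,X\ra$, and $o$ for the origin. The graph is a \emph{self-shrinker} if its mean curvature vector satisfies
\begin{equation}\label{eq:shrinker}
H=-\frac12X^N,
\end{equation}
where $X^N$ is the normal component of $X$. Equivalently, $\sqrt{-t}\,M$ moves by mean curvature flow.

Spacelike entire graphs with $H=0$ are affine. This is due to Calabi \cite{Cal} and Cheng--Yau \cite{CY} for hypersurfaces, and to Ishihara \cite{Ish} and Jost--Xin \cite{JX} in higher codimension. For self-shrinkers, the corresponding statement is known under additional structure. After work of Chau--Chen--Yuan \cite{CCY} and Huang--Wang \cite{HW}, Ding--Xin \cite{DX} proved it for gradient graphs of entire convex functions. Chen--Qiu \cite{CQ} proved it when $g$ is complete. In general it is false: the Minkowski plane contains non-linear entire self-shrinking curves, and the cylinders over them are examples in every dimension (see \cite{HOW} and \cite[Example 5.1]{QS}). These examples miss the origin.

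The problem is therefore to decide which entire self-shrinkers are linear. Ding--Wang \cite{DW}, Liu--Xin \cite{LX}, Qiu--Sun \cite{QS} and Barboza \cite{Bar} gave answers under growth conditions on the curvature or on $g$. In particular, Qiu--Sun proved that $M$ is linear if $o\in M$ and
\begin{equation}\label{eq:QS}
\liminf_{|x|\to\infty}\frac{\log\det(g_{ij})}{z}>-\frac12 .
\end{equation}
They conjectured that the non-strict inequality suffices \cite[Conjecture 1]{QS}, and observed that curves need no growth condition. Our first result proves the conjecture for surfaces in a stronger form.

\begin{thm}\label{thm:surface}
Let $M^2\subset\R^{2+n}_n$ be a spacelike entire self-shrinking graph. If $H$ vanishes at some point, then $M^2$ is a linear subspace. In particular, this holds if $o\in M^2$.
\end{thm}

In arbitrary dimension we obtain a necessary and sufficient condition for linearity. It assumes nothing about growth, completeness or the position of the origin.

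\begin{thm}\label{thm:bary}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire self-shrinking graph. Then the measure $e^{-z/4}d\mathrm{vol}$ is finite and has finite moments of all orders. Let $\rho$ be its normalization to a probability measure, and let $b=\int_MX\,d\rho$. Exactly one of the following holds:
\begin{enumerate}
\item[(i)] $M^m$ is a linear subspace, $b=0$ and $\int_Mz\,d\rho=2m$;
\item[(ii)] $b$ is timelike and $\int_Mz\,d\rho<2m$.
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem \ref{thm:bary}, a spacelike entire self-shrinking graph with $M=-M$ is linear. The theorem also contains the result of Ding--Xin and the rigidity under \eqref{eq:QS}; see Section \ref{sec:app}. The cylinders mentioned above show that case (ii) occurs for all $m$ and $n$. We do not decide the conjecture of Qiu--Sun for $m\ge3$, since the last step in the proof of Theorem \ref{thm:surface} uses the topology of the plane.
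\end{rem}

Both theorems rest on the following estimate. Let $W^{1,2}(\rho)$ be the space of functions $f$ with $f,|\nabla f|\in L^2(\rho)$.

\begin{thm}\label{thm:gap}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire self-shrinking graph. If $f\in W^{1,2}(\rho)$ and $\int_Mf\,d\rho=0$, then
\[
\int_M|\nabla f|^2d\rho\ge\frac12\int_Mf^2d\rho .
\]
Equality holds if and only if $f=\la X,v\ra$ for a constant vector $v$ that is tangent to $M$ at every point.
\end{thm}

The Bakry--\'Emery Ricci tensor of $(M,g,\rho)$ is at least $g/2$. On a complete manifold, Theorem \ref{thm:gap} would thus follow from Bakry--\'Emery \cite{BE} and Cheng--Zhou \cite{CZ}. However, the non-linear examples are all incomplete by \cite{CQ}. We use instead a maximum principle on $M\times M$ for the ambient pseudo-distance. This adapts the coupling method for eigenvalues \cite{CW}. Two-point functions of this kind were used for maximal submanifolds in \cite{LTW,SST}.

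The coordinate functions satisfy the eigenvalue equation with eigenvalue $1/2$, but they need not belong to $W^{1,2}(\rho)$. We show that this failure is recorded by a measure on the light cone, whose first moment is $-b/2$. The causal properties of this measure give Theorem \ref{thm:bary}. For Theorem \ref{thm:surface} we also study the nodal domains of a linear function at a zero of $H$, an idea that Brendle \cite{Br} used for genus zero self-shrinkers in $\R^3$.

Finally, we show that Shannon's maximum entropy inequality holds on every spacelike entire graph, with the variance computed in the indefinite metric. Theorem \ref{thm:bary} identifies the extremals.

\begin{thm}\label{thm:entropy}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire graph. Let $f$ be a probability density on $M$ with finite second moments and with $f\log f$ integrable. Put $b_f=\int_MXf$ and $\sigma^2=\int_M\la X-b_f,X-b_f\ra f$. Then $\sigma^2>0$ and
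\begin{equation}\label{eq:entropy}
-\int_Mf\log f\le\frac m2\log\frac{2\pi e\sigma^2}{m}.
\end{equation}
Equality holds if and only if $M$ is an affine plane and $f$ is an isotropic Gaussian on it.
\end{thm}

\begin{rem}
For gradient graphs of convex functions, \eqref{eq:entropy} is a form of Fathi's symmetrized Talagrand inequality \cite{Fa}, which is equivalent to the functional Blaschke--Santal\'o inequality. The closest result for general graphs is due to Chen--Li--Xi--Xu \cite[Section 4]{CLXX}. They use maximal graphs to compare the volume of certain $1$-Lipschitz graphs in $\{0\le z\le R^2\}$ with that of a flat ball.
\end{rem}

Section \ref{sec:pre} contains the basic identities and the two-point maximum principle. In Section \ref{sec:gap} we show that $z$ is proper and prove Theorem \ref{thm:gap}. Theorems \ref{thm:surface} and \ref{thm:bary} are proved in Section \ref{sec:main}. Section \ref{sec:app} gives applications and the proof of Theorem \ref{thm:entropy}.

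\section{Preliminaries}\label{sec:pre}

Let $M$ be a spacelike entire graph with second fundamental form $B$. Its normal spaces are negative definite, and we write $\|\nu\|^2=-\la\nu,\nu\ra$ for a normal vector $\nu$. The Euclidean norm on $\R^{m+n}$ is denoted by $|\cdot|_E$, and $\ell_a=\la X,a\ra$ for $a\in\R^{m+n}_n$. Since $g_{ij}=\delta_{ij}-u_i\cdot u_j$, we have $d\mathrm{vol}\le dx$.

For points $p,q\in M$ lying over $x,x'\in\R^m$, define
\[
d(p,q)^2=\la X(p)-X(q),X(p)-X(q)\ra=|x-x'|^2-|u(x)-u(x')|^2 .
\]
This is positive for $p\ne q$. More precisely, for each compact $K\subset M$ there is $c>0$ such that
\begin{equation}\label{eq:acausal}
d(p,q)^2\ge c\,|x-x'|\min\{1,|x-x'|\}\qquad(p\in K,\ q\in M).
\end{equation}
Indeed, $|Du|\le1-c$ within distance one of the projection of $K$. Integrating along the segment from $x$ to $x'$ gives $|u(x)-u(x')|\le|x-x'|-c\min\{1,|x-x'|\}$. The function $d\ge0$ need not satisfy the triangle inequality, and we shall not use it.

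From now until the end of Section \ref{sec:main}, $M$ is a self-shrinker. The drift Laplacian is
\[
\DV=\Delta-\tfrac12\la X^T,\nabla\,\cdot\,\ra=e^{z/4}\operatorname{div}\big(e^{-z/4}\nabla\,\cdot\,\big).
\]
Since $\Delta X=H$, equation \eqref{eq:shrinker} gives
\begin{equation}\label{eq:basic}
\DV\ell_a=-\tfrac12\ell_a,\qquad \DV z=2m-z .
\end{equation}
Let $\{e_i\}$ be an orthonormal tangent frame. The Gauss equation and \eqref{eq:shrinker} give
\[
\Ric(v,v)=\la B(v,v),H\ra+\sum_i\|B(v,e_i)\|^2,\qquad \nabla^2z=2g-4\la B,H\ra .
\]
Hence, if $\DV f=-f/2$, the weighted Bochner formula reads
\begin{equation}\label{eq:bochner}
\tfrac12\DV|\nabla f|^2=|\nabla^2f|^2+\sum_i\|B(\nabla f,e_i)\|^2 .
\end{equation}

\begin{lem}\label{lem:twopoint}
Let $\phi,\psi\in C^2(M)$ and $\kappa\ge0$. If the function $\phi(p)+\psi(q)-\kappa\, d(p,q)^2$ on $M\times M$ has a local maximum at $(p,q)$, then
\[
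\DV\phi(p)+\DV\psi(q)+\kappa\, d(p,q)^2\le0 .
\]
\end{lem}

\begin{proof}
The orthogonal projection $T_pM\to T_qM$ does not decrease lengths, because $N_qM$ is negative definite. By its singular value decomposition, there are orthonormal bases $\{e_i\}$ of $T_pM$ and $\{e_i'\}$ of $T_qM$ with $\la e_i,e_i'\ra\ge1$.

At $(p,q)$ the gradient of our function vanishes and its Hessian is nonpositive. Sum the Hessian over the vectors $(e_i,e_i')$ and add the drift terms, which are zero. This gives
\[
0\ge\DV\phi(p)+\DV\psi(q)-\kappa\Big(\DV^{p}d^2+\DV^{q}d^2-4\sum_i\la e_i,e_i'\ra\Big),
\]
where the superscript indicates the variable. By \eqref{eq:basic}, $\DV^pd^2+\DV^qd^2=4m-d^2$. So the bracket is at most $-d^2$.
\end{proof}

\section{Properness and the spectral gap}\label{sec:gap}

When $o\in M$, the properness of $z$ follows from the spacelike condition alone \cite{CY,JX,QS}. On a self-shrinker it holds without this assumption.

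\begin{prop}\label{prop:proper}
\begin{enumerate}
\item[(a)] If $f\in C^2(M)$ is bounded above and $\DV f\ge0$, then $f$ is constant.
\item[(b)] There are constants $c,C>0$ such that $z\ge c|X|_E-C$ on $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $y\in M$ and put $z_y=\la X-y,X-y\ra\ge0$. By \eqref{eq:acausal}, $|X|_E\le C(1+z_y)$, so $z_y$ is proper. By \eqref{eq:basic},
\begin{equation}\label{eq:zy}
\DV z_y=2m+\la y,y\ra-z_y-\ell_y=2m+\tfrac12\la y,y\ra-\tfrac12(z+z_y).
\end{equation}
The first expression shows that $\DV\log(1+z_y)\le C$.

We claim that $\sup_M\ell_a\ge0$ for every vector $a$. Suppose that $\ell_a\le-\delta<0$. For each $\e>0$, the function $\ell_a-\e\log(1+z_y)$ attains its maximum. At that point $\delta/2\le\DV\ell_a\le\e C$, which is false for small $\e$.

Let $p_k$ be a divergent sequence with $X(p_k)/|X(p_k)|_E\to a$. For any $q\in M$ we have $z(p_k)\ge2\la X(p_k),X(q)\ra-z(q)$. Therefore
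\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\frac{z(p_k)}{|X(p_k)|_E}\ge2\sup_M\ell_a\ge0 .
\end{equation}
Every divergent sequence has a subsequence of this kind, so $z\ge-o(z_y)$ at infinity. The second expression in \eqref{eq:zy} now shows that $\DV z_y<0$ outside a compact set $K$.

Let $f$ be as in (a). For each $\e>0$, the function $f-\e z_y$ attains its maximum, and it can do so only in $K$. Letting $\e\to0$ gives $\sup_Mf=\max_Kf$. The strong maximum principle proves (a).

For (b), it suffices to show that $\sup_M\ell_a>0$ in \eqref{eq:liminf}. Otherwise $\ell_a\le0$ and $\DV\ell_a=-\ell_a/2\ge0$, so $\ell_a$ is constant by (a). Then $a$ is a nonzero normal vector, hence timelike. But $|u(x)|\le|x|+|u(0)|$ implies $\la a,a\ra\ge0$, a contradiction.
\end{proof}

Since $d\mathrm{vol}\le dx$, part (b) shows that $e^{-z/4}d\mathrm{vol}$ has finite moments of all orders. Thus $\rho$ and $b$ are defined. As $z$ is bounded below, we can fix a constant $C_0$ such that
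\begin{equation}\label{eq:Z}
Z:=z+C_0>0,\qquad \DV Z\le\tfrac12Z .
\end{equation}
For large $s$ let $D_s=\{z<s\}$. This is a relatively compact set with smooth boundary, because $|\nabla z|^2=4(z+\|X^N\|^2)$. The co-area formula and the divergence theorem give
\begin{equation}\label{eq:flux}
\frac{d}{ds}\int_{D_s}|\nabla z|^2d\rho=\int_{D_s}(2m-z)\,d\rho ,
\end{equation}
and the right-hand side is bounded.

It follows that the cut-off functions $\eta_s=\min\{1,(2-z/s)^+\}$ satisfy $\int_M|\nabla\eta_s|^2d\rho=O(1/s)$. By truncation, multiplication by $\eta_s$ and mollification, $C_c^\infty(M)$ is dense in $W^{1,2}(\rho)$.

Let $\cA\ge0$ be the self-adjoint operator on $L^2(\rho)$ associated with the form $\int_M|\nabla f|^2d\rho$ on $W^{1,2}(\rho)$. It extends $-\DV$, and $\cA1=0$. By density, a smooth function $f\in W^{1,2}(\rho)$ with $\DV f=-f/2$ belongs to $\ker(\cA-\frac12)$. The resolvents $G_\alpha=(\alpha+\cA)^{-1}$, $\alpha>0$, preserve nonnegativity and boundedness. By elliptic regularity they also preserve smoothness.

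Define
\[
\Lip(f)=\sup_{p\ne q}\frac{|f(p)-f(q)|}{d(p,q)} .
\]
By \eqref{eq:acausal}, this is finite for $f\in C_c^\infty(M)$. For smooth $f$ we have $|\nabla f|\le\Lip(f)$.

\begin{lem}\label{lem:lip}
If $h$ is smooth and bounded, then $\Lip(G_{1/2}h)\le\Lip(h)$.
\end{lem}

\begin{proof}
Let $L=\Lip(h)<\infty$ and $f=G_{1/2}h$. Then $f$ is smooth and bounded, and $\DV f=f/2-h$. Suppose that $\Lip(f)>L$. For small $\e>0$, the function
\[
\Psi(p,q)=f(p)-f(q)-L\,d(p,q)-\e\big(Z(p)+Z(q)\big)
\]
has a positive supremum. Since $Z$ is proper, the supremum is attained at some $(p,q)$, and $d_0=d(p,q)>0$.

We have $d\le(d^2+d_0^2)/(2d_0)$, with equality at $(p,q)$. So $(p,q)$ is also a maximum point of
\[
(f-\e Z)(p)+(-f-\e Z)(q)-\frac{L}{2d_0}\,d(p,q)^2 .
\]
Lemma \ref{lem:twopoint} and \eqref{eq:Z} now give
\[
0\ge\frac{f(p)-f(q)}2-\big(h(p)-h(q)\big)-\frac\e2\big(Z(p)+Z(q)\big)+\frac{Ld_0}2\ge\frac12\Psi(p,q),
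\]
a contradiction.
\end{proof}

Let $\cT$ be the space of constant vectors that are tangent to $M$ at every point. The scalar product is positive definite on $\cT$.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $h\in C_c^\infty(M)$, and put $h_0=h-\int_Mh\,d\rho$ and $h_k=(G_{1/2})^kh_0$. Each $h_k$ has mean zero, and $\Lip(h_k)\le L:=\Lip(h)$ by Lemma \ref{lem:lip}. Let $\tau$ be the spectral measure of $\cA$ associated with $h_0$. Then
\[
\int_{[0,\infty)}\frac{d\tau(\lambda)}{(\lambda+\frac12)^{2k}}=\int_Mh_k^2\,d\rho
=\frac12\iint\big(h_k(p)-h_k(q)\big)^2d\rho\,d\rho\le\frac{L^2}2\iint d(p,q)^2\,d\rho\,d\rho .
\]
The right-hand side is finite and independent of $k$. Hence $\tau([0,\frac12))=0$. The functions $h_0$ are dense among the functions of mean zero in $L^2(\rho)$. This proves the inequality, and shows that equality holds exactly on $\ker(\cA-\frac12)$.

Let $\Pi$ be the orthogonal projection onto this kernel. By the spectral theorem, $h_k\to f:=\Pi h$ in $L^2(\rho)$. The function $f$ is smooth and $\Lip(f)\le L$, so $|\nabla f|^2$ is bounded. By \eqref{eq:bochner} and Proposition \ref{prop:proper}(a), it is constant. Then \eqref{eq:bochner} gives $\nabla^2f=0$ and $B(\nabla f,\cdot)=0$. This means that $\nabla f$ is a constant vector $v\in\cT$. Thus $f-\ell_v$ is constant, and it vanishes by the eigenvalue equation.

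The set $\Pi(C_c^\infty(M))$ is dense in $\ker(\cA-\frac12)$, and $\{\ell_v:v\in\cT\}$ is finite dimensional. So every element of the kernel has the form $\ell_v$ with $v\in\cT$. Conversely, such a function has bounded gradient, so it lies in $W^{1,2}(\rho)$ and hence in the kernel.
\end{proof}

\section{Proof of Theorem \ref{thm:surface} and Theorem \ref{thm:bary}}\label{sec:main}

Let $S$ be the linear span of $M$. It contains every tangent space, so
\begin{equation}\label{eq:span}
S=T_pM\oplus(S\cap N_pM)\qquad\text{for all }p\in M .
\end{equation}
In particular $S$ is nondegenerate, and $\ell_a\not\equiv0$ for every nonzero $a\in S$. We first construct a measure that describes the flux of $M$ at infinity.

\begin{prop}\label{prop:measure}
There is a finite nonnegative measure $\mu$ on $S$, with compact and possibly empty support $\Sigma$, that has the following properties.
\begin{enumerate}
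\item[(a)] $\la\xi,\xi\ra=0$ and $\la\xi,\xi'\ra\le0$ for all $\xi,\xi'\in\Sigma$.
\item[(b)] $\mu(\Sigma)=2m-\int_Mz\,d\rho$ and $\int\xi\,d\mu(\xi)=-b/2$.
\item[(c)] Suppose that $\la a,\xi\ra\le0$ for all $\xi\in\Sigma$, and let $\Omega$ be a union of components of $\{\ell_a>0\}$. Then $f=\ell_a\mathbf 1_\Omega$ belongs to $W^{1,2}(\rho)$, and
\begin{equation}\label{eq:energy}
\int_M|\nabla f|^2d\rho\le\frac12\int_Mf^2d\rho .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $\phi\in C(\partial D_s)$, let $P_s\phi$ be the solution of $(1-\DV)P_s\phi=0$ in $D_s$ with boundary values $\phi$. By the maximum principle, the formula
\[
\int_{\partial D_s}\phi\,d\omega_s=\int_{D_s}P_s\phi\,d\rho
\]
defines a nonnegative measure $\omega_s$ on $\partial D_s$.

Put $v_s=1-P_s1$. Then $0\le v_s\le1$, $(1-\DV)v_s=1$, and $v_s=0$ on $\partial D_s$. By \eqref{eq:Z} and the maximum principle, $P_s1\le Z/(s+C_0)$. Hence $v_s\to1$ pointwise as $s\to\infty$. For $\phi\in C^\infty(M)$, Green's formula applied to $\phi-P_s\phi$ and $v_s$ gives
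\[
\int_{\partial D_s}\phi\,d\omega_s=\int_{D_s}\big(\phi-v_s(\phi-\DV\phi)\big)\,d\rho .
\]
If $\phi$ and $\DV\phi$ are integrable, the right-hand side tends to $\int_M\DV\phi\,d\rho$. Taking $\phi=z$ and the components of $X$, we obtain
\begin{equation}\label{eq:limits}
s\,\omega_s(\partial D_s)\to2m-\int_Mz\,d\rho,\qquad \int_{\partial D_s}X\,d\omega_s\to-\frac b2 .
\end{equation}

Let $\mu_s$ be the image of $s\,\omega_s$ under the map $X/s$. These measures have bounded mass. By Proposition \ref{prop:proper}(b), they are supported in a fixed compact subset of $S$. Choose $s_k\to\infty$ such that $\mu_{s_k}$ converges weakly, and call the limit $\mu$. For every continuous function $\varphi$ on $S$ that is positively homogeneous of degree one,
\begin{equation}\label{eq:homog}
\int_{\partial D_{s_k}}\varphi(X)\,d\omega_{s_k}=\int\varphi\,d\mu_{s_k}\to\int\varphi\,d\mu .
\end{equation}
Now (b) follows from \eqref{eq:limits}.

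If $p,q\in\partial D_s$, then $\la X(p),X(q)\ra=s-d(p,q)^2/2\le s$. So $\la\xi,\xi\ra=1/s$ and $\la\xi,\xi'\ra\le1/s$ on the support of $\mu_s$. Every point of $\Sigma$ is a limit of points in the supports of the $\mu_{s_k}$. This proves (a).

To prove (c), take $\varphi(\xi)=\la a,\xi\ra^+$ in \eqref{eq:homog}. This gives
\begin{equation}\label{eq:noflux}
\int_{D_{s_k}}P_{s_k}(\ell_a^+)\,d\rho\to0 .
\end{equation}
The function $f$ is nonnegative, locally Lipschitz and in $L^2(\rho)$. Hence $G_\alpha f$ is nonnegative and of class $C^2$. For $\alpha\ge1$, put
\[
F=(\alpha+\tfrac12)G_\alpha f+P_s(\ell_a^+)\ge0\qquad\text{on }\overline{D_s}.
\]
On $\Omega\cap D_s$ we have $(\alpha-\DV)F\ge(\alpha+\frac12)f=(\alpha-\DV)f$. On the boundary of this set we have $F\ge f$, since $f=0$ on $\partial\Omega$ and $f\le\ell_a^+$ on $\partial D_s$. So $f\le F$ on $\Omega\cap D_s$, and therefore on all of $D_s$. By \eqref{eq:noflux}, we conclude that $f\le(\alpha+\frac12)G_\alpha f$ on $M$.

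Let $\tau$ be the spectral measure of $\cA$ associated with $f$. Then
\[
\int\frac{\alpha\lambda}{\alpha+\lambda}\,d\tau(\lambda)=\alpha\int_Mf\,(f-\alpha G_\alpha f)\,d\rho\le\frac{\alpha}{2\alpha+1}\int_Mf^2d\rho .
\]
Letting $\alpha\to\infty$ gives $\int\lambda\,d\tau\le\frac12\int_Mf^2d\rho$. This says that $f\in W^{1,2}(\rho)$ and that \eqref{eq:energy} holds.
\end{proof}

\begin{lem}\label{lem:null}
Every vector $a\in S$ orthogonal to $\Sigma$ belongs to $\cT$. Consequently, if $\la\xi,\xi'\ra=0$ for all $\xi,\xi'\in\Sigma$, then $M$ is a linear subspace.
\end{lem}

\begin{proof}
Proposition \ref{prop:measure}(c), applied to $a$ and to $-a$, shows that $\ell_a\in W^{1,2}(\rho)$. Hence $\ell_a\in\ker(\cA-\frac12)$. By Theorem \ref{thm:gap}, $\ell_a=\ell_v$ for some $v\in\cT\subset S$. Since $S$ is nondegenerate, $a=v$.

Now suppose that the vectors of $\Sigma$ are mutually orthogonal. Then $\Sigma\subset\cT$. These vectors are null and $\cT$ is positive definite, so $\Sigma\subset\{0\}$. The first assertion then gives $S=\cT$. Thus $\dim S=m$, and the entire graph $M\subset S$ equals $S$.
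\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bary}]
The finiteness of the moments was shown after Proposition \ref{prop:proper}. If $M$ is linear, then $\rho$ is a centered Gaussian measure and (i) holds.

Suppose that $M$ is not linear. By Lemma \ref{lem:null} and Proposition \ref{prop:measure}(a), the continuous function $\la\xi,\xi'\ra$ on $\Sigma\times\Sigma$ is nonpositive and is negative somewhere. Since $\Sigma$ is the support of $\mu$, Proposition \ref{prop:measure}(b) gives
\[
\la b,b\ra=4\iint\la\xi,\xi'\ra\,d\mu(\xi)\,d\mu(\xi')<0,\qquad 2m-\int_Mz\,d\rho=\mu(\Sigma)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
If $o\in M$, then $H$ vanishes there by \eqref{eq:shrinker}. So assume that $H(p_0)=0$, and suppose that $M$ is not linear. By \eqref{eq:span}, the space $E=S\cap N_{p_0}M$ is nonzero.

\medskip
\noindent\emph{Step 1. There is a nonzero $a\in E$ with $\la a,\xi\ra\le0$ for all $\xi\in\Sigma$.}

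Suppose not. Consider the convex cone in $E$ generated by the normal components at $p_0$ of the vectors of $\Sigma$. It lies in no closed half-space of $E$, so it is all of $E$. Given $\xi_0\in\Sigma$, we can therefore find $\xi_1,\dots,\xi_k\in\Sigma$ and $c_j\ge0$ such that
\[
\zeta=\xi_0+\sum_{j=1}^kc_j\xi_j\in T_{p_0}M .
\]
By Proposition \ref{prop:measure}(a), $\la\zeta,\zeta\ra\le0$. Since $\zeta$ is tangent, $\zeta=0$. For any $\xi\in\Sigma$, all terms of the sum $\la\zeta,\xi\ra=0$ are nonpositive, so $\la\xi_0,\xi\ra=0$. Lemma \ref{lem:null} now says that $M$ is linear, a contradiction.

\medskip
Put $\ell=\ell_a$. Then $\ell\not\equiv0$. Since $a$ is normal at $p_0$,
\[
\nabla\ell(p_0)=0,\qquad \ell(p_0)=-2\la H(p_0),a\ra=0 .
\]
A nodal domain will mean a component of $\{\ell\ne0\}$.

\medskip
\noindent\emph{Step 2. There are three distinct nodal domains $\Omega_1,\Omega_2,\Omega_3$ such that $\ell>0$ on $\Omega_1$, and either $\ell>0$ on $\Omega_2$ or $\Omega_2$ is relatively compact.}

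By \eqref{eq:basic}, $e^{-z/8}\ell$ solves an equation $(\Delta+Q)\phi=0$ with $Q$ smooth. We use the local structure of nodal sets on surfaces \cite[Theorem 2.5]{Ch}. Near a zero of a nontrivial solution at which the gradient also vanishes, the nodal set consists of $2k\ge4$ arcs issuing from that point at equal angles. The sign of the solution alternates on the sectors between these arcs.

Choose four consecutive sectors $U_1,\dots,U_4$ at $p_0$, with signs $+,-,+,-$. If $U_1$ and $U_3$ lie in different nodal domains, call these $\Omega_1$ and $\Omega_2$, and let $\Omega_3$ be the nodal domain containing $U_2$.

Otherwise $U_1$ and $U_3$ lie in the same nodal domain $\Omega_1$. There is then a Jordan curve $\gamma\subset\Omega_1\cup\{p_0\}$ that leaves $p_0$ through $U_1$ and returns through $U_3$. The sectors $U_2$ and $U_4$ lie on opposite sides of $\gamma$. Since $\ell\ge0$ on $\gamma$, they belong to different nodal domains. As $M$ is diffeomorphic to $\R^2$, one of these domains is enclosed by $\gamma$ and is relatively compact. Call it $\Omega_2$, and call the other one $\Omega_3$.

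\medskip
\noindent\emph{Step 3. The contradiction.}

Let $f_i=|\ell|\mathbf 1_{\Omega_i}$ for $i=1,2$. Each $f_i$ belongs to $W^{1,2}(\rho)$ and satisfies \eqref{eq:energy}. If $\ell>0$ on $\Omega_i$, this is Proposition \ref{prop:measure}(c). If $\Omega_i$ is relatively compact, it follows by testing $\DV\ell=-\ell/2$ with $f_i$.

Choose $\kappa>0$ such that $f=f_1-\kappa f_2$ has mean zero. Since $\Omega_1$ and $\Omega_2$ are disjoint, $f\not\equiv0$ and $f$ satisfies \eqref{eq:energy}. So equality holds in Theorem \ref{thm:gap}, and $f=\ell_v$ for some nonzero $v\in\cT$. Thus $\nabla f=v$ vanishes nowhere. But $f=0$ on the open set $\Omega_3$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

The barycenter $b$ is fixed by every linear isometry that preserves $M$. Theorem \ref{thm:bary} therefore has the following consequence.

\begin{cor}
Let $M^m\subset\R^{m+n}_n$ be a spacelike entire self-shrinking graph. If $M^m$ is invariant under a group of linear isometries with no common fixed timelike vector, then $M^m$ is a linear subspace. In particular, this holds if $u(-x)=-u(x)$.
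\end{cor}

The first case of the next corollary is the theorem of Ding--Xin \cite{DX}. In the second case the domain of the potential is not assumed to be the whole plane.

\begin{cor}
Let $\Omega\subset\R^m$ be open and convex. Let $U\in C^\infty(\Omega)$ satisfy $D^2U>0$ and
\[
\log\det D^2U=\tfrac12\,x\cdot DU-U,
\]
with $|DU|\to\infty$ at every point of $\partial\Omega$. Suppose that either $\Omega=\R^m$, or $m=2$, $0\in\Omega$ and $DU(0)=0$. Then $\Omega=\R^m$ and $U$ is a quadratic polynomial.
\end{cor}

\begin{proof}
Equip $\R^m\times\R^m$ with the quadratic form $x\cdot y$, and let $M$ be the graph of $DU$. The map $x\mapsto x+DU(x)$ is a proper local diffeomorphism from $\Omega$ to $\R^m$. Hence $M$ is a spacelike entire graph over the diagonal. Its metric is $D^2U$, and the equation gives $e^{-z/4}d\mathrm{vol}=e^{-U/2}dx$. Differentiating the equation gives $\DV X=-X/2$, so $M$ is a self-shrinker.

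In the second case $o\in M$, and Theorem \ref{thm:surface} applies. In the first case $e^{-U/2}$ and its gradient are integrable on $\R^m$, so $\int DU\,e^{-U/2}dx=0$. Hence $\la b,b\ra=0$, and Theorem \ref{thm:bary} applies.
\end{proof}

\begin{rem}
By \eqref{eq:flux} and Theorem \ref{thm:bary}, a non-linear self-shrinker has $\int_M|\nabla z|^2d\rho=\infty$. Put $w=\det(g_{ij})^{-1/2}$, so that $|\nabla z|\le Cw|X|_E$. Condition \eqref{eq:QS} says that $w\le Ce^{\alpha z}$ for some $\alpha<1/4$. In that case
\[
\int_M|\nabla z|^2d\rho\le C\int_{\R^m}w\,|X|_E^2\,e^{-z/4}dx<\infty .
\]
So Theorem \ref{thm:bary} contains \cite[Corollaries 5.4 and 5.5]{QS}, without the assumption $o\in M$.
\end{rem}

We turn to Theorem \ref{thm:entropy}. For $y\in\R^{m+n}_n$ and $t>0$, let
\[
\Phi_{y,t}=(4\pi t)^{-m/2}\exp\Big(-\frac{\la X-y,X-y\ra}{4t}\Big).
\]

\begin{lem}\label{lem:gauss}
Let $M^m$ be a spacelike entire graph. For all $x_0\in\R^m$ and $t>0$, there is $y\in\{x_0\}\times\R^n$ such that $\int_M\Phi_{y,t}\le1$.
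\end{lem}

\begin{proof}
We may assume $m\ge2$, replacing $M$ by $M\times\R$ if necessary.

Suppose first that $u$ is periodic. Li--Salavessa \cite[Theorem 1.1(1)]{LS} proved that the mean curvature flow of a spacelike graph over a closed flat torus of dimension at least two, with values in $\R^n$, exists for all time and remains a spacelike graph. Let $M_s$ be the periodic lift of this flow, the graph of $u(\cdot,s)$. Put $y=(x_0,u(x_0,t))$.

For $0\le s\le t$ the graphs are uniformly spacelike, and $u$ and its derivatives are bounded. So $\Phi_{y,t-s}$ has Gaussian decay on $M_s$, and Huisken's computation \cite{Hu} applies. Since the normal bundle is negative definite, it gives
\[
\frac{d}{ds}\int_{M_s}\Phi_{y,t-s}=\int_{M_s}\Big\|H+\frac{(X-y)^N}{2(t-s)}\Big\|^2\Phi_{y,t-s}\ge0 .
\]
Moreover, $|u(x,s)-u(x_0,t)|\le L|x-x_0|+C(t-s)$ with $L<1$. Rescale $x-x_0$ by $\sqrt{t-s}$ and use dominated convergence. As $s\to t$, the integral $\int_{M_s}\Phi_{y,t-s}$ tends to the Gaussian integral over the tangent plane $T_yM_t$, which is $1$. Hence $\int_M\Phi_{y,t}\le1$.

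In general, $u$ has Lipschitz constant less than $1$ on each ball. By Kirszbraun's theorem, its restriction to a ball extends to a compactly supported map with Lipschitz constant less than $1$. After mollifying and extending periodically, we obtain smooth periodic spacelike maps $u_k\to u$ in $C^1_{\mathrm{loc}}$. The first part gives points $y_k=(x_0,v_k)$ with
\[
\int_{\R^m}\exp\Big(\frac{|u_k-v_k|^2-|x-x_0|^2}{4t}\Big)\sqrt{\det(I-Du_k^{\,t}Du_k)}\,dx\le(4\pi t)^{m/2}.
\]
Restricting the integral to the unit ball shows that $v_k$ is bounded. We pass to a convergent subsequence and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We have $\sigma^2=\frac12\iint d(p,q)^2f(p)f(q)>0$. Apply Lemma \ref{lem:gauss} with $x_0$ equal to the $\R^m$-component of $b_f$. Then $\la b_f-y,b_f-y\ra\le0$, with equality only if $y=b_f$. Jensen's inequality gives
\[
\int_Mf\log\frac f{\Phi_{y,t}}\ge-\log\int_M\Phi_{y,t}\ge0 .
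\]
Therefore, for every $t>0$,
\begin{equation}\label{eq:linearized}
-\int_Mf\log f\le\frac m2\log(4\pi t)+\frac{\sigma^2+\la b_f-y,b_f-y\ra}{4t}\le\frac m2\log(4\pi t)+\frac{\sigma^2}{4t}.
\end{equation}
The choice $t=\sigma^2/(2m)$ gives \eqref{eq:entropy}.

Isotropic Gaussians on affine planes give equality. Conversely, suppose that equality holds. Then $y=b_f$ and $f=\Phi_{y,t}$ almost everywhere. After a translation and a dilation, we may assume that $y=0$ and $t=1$. Thus $\Phi_{0,1}$ is a probability density on $M$ with barycenter $0$.

Let $M_\e$ be the graph of $u+\e\phi$, where $\phi\in C_c^\infty(\R^m,\R^n)$ and $|\e|$ is small. Put $I(\e)=\int_{M_\e}\Phi_{0,1}$, and let $b_\e=O(\e)$ be the barycenter of the density $\Phi_{0,1}/I(\e)$ on $M_\e$. Applying \eqref{eq:linearized} to this density with $t=1$ gives
\[
\log I(\e)\le-\tfrac14\la b_\e,b_\e\ra=O(\e^2).
\]
Since $I(0)=1$, we get $I'(0)=0$ for every $\phi$. This is the self-shrinker equation \eqref{eq:shrinker}. The Gaussian barycenter of $M$ is $0$, so $M$ is a linear subspace by Theorem \ref{thm:bary}.
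\end{proof}

\end{document}
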